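# Quantized Dynamic Signatures of Non-Hermitian Skin Effect and Topology in Ultracold Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological non-Hermitian skin effect (NHSE) is governed by an integer, the spectral winding number. The drift by which the NHSE is recognized in quantum gases is not quantized and does not determine this integer. Here we show theoretically that a two-pulse Ramsey sequence converts the winding number at any complex energy into a number of atoms. For a filled block of fermions in an open, lossy chain, a single post-selected run gives the integer, with an error probability exponentially small in the block length. We prove this for any number of bands, any disorder that preserves the point gap, and weak interactions, including two-body loss. For an ideal condensate, the same sequence gives a quantized displacement without post-selection, measures the skin depths, and separates topological edge states from skin modes.

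---

Under the NHSE, an extensive number of eigenstates collect at a boundary, and band topology must be described by non-Bloch theory [1,2]. The topological form of the effect occurs when the periodic spectrum winds around some complex energy $E$, with winding number $W(E)\neq0$ [3–5]. Liang *et al.* brought the NHSE to quantum gases by building a dissipative Aharonov-Bohm (AB) chain [6], and a Fermi-gas realization has followed [7]. The usual bulk signatures are a drift [6,8] and a self-acceleration [9], but nonreciprocal motion also occurs without the NHSE [10]. The integer $W$ can be obtained by reconstructing the spectrum or the response matrix [10,11], or from the steady-state response to a tunable link between the two ends [12]. These are single-particle methods. With interactions, a many-body winding number can be defined, although the point gap it requires may close as the system grows [13]. Closest to the present work, Yang *et al.* proposed post-selected many-body snapshots as a probe of a winding number that emerges in the dynamics of a Hermitian system [14].

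In this work, we construct a pulse sequence that addresses a lossy Hamiltonian at any chosen complex energy, and prove that it transfers $W(E)$ atoms across a cut. We claim no priority for detecting a winding by post-selection [14], or for interpreting an index as a flow [15]. The advance is a quantized count of the invariant behind the NHSE that holds run by run, in the bulk of an open chain, with both disorder and interactions. We then give condensate versions that sharpen both measurements of Ref. [6]. All results are analytical, and the proofs are in the Supplemental Material below.

*Implementation.* Consider a chain with $\nu$ sites per unit cell, where site $j$ lies in cell $x_j$. Its one-particle Hamiltonian $H$ includes loss and has hopping range $r$. No symmetry or periodicity is required. We set $\hbar=1$ and $A=H-E$, and let $\mathcal J$ bound the row and column sums of $|A_{ij}|$. We assume a point gap, $\|A^{-1}\|\le 1/g$ on the infinite chain. With $P$ the projector onto $x<0$, the winding number is

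$$
W(E)=\mathrm{Tr}\,A^{-1}[P,A]=\oint\frac{dk}{2\pi i}\,\partial_k\ln\det[H(k)-E].\tag{1}
$$

The second form applies to periodic chains, with $H(k)=\sum_dH_{d0}e^{-ikd}$. Experiments take place on a finite open segment. Our example is the AB chain [6],

$$
H=\sum_n(\Delta-i\gamma)c_n^\dagger c_n+\sum_n\big(J_pb_n^\dagger a_n+J_ta_{n+1}^\dagger b_n+J_se^{i\phi}c_n^\dagger a_n+J_rc_n^\dagger b_n+\mathrm{H.c.}\big),\tag{2}
$$

with positive hopping rates.

The one additional resource is a spectator level on each site, in which atoms neither hop nor decay. Atoms start in this level, and the sequence has three steps.

1. A short, site-independent pulse transfers the amplitude $\sin\alpha$ into the lattice.
2. The lattice evolves for a time $t$, and a phase $e^{i\chi}$ is imprinted on the spectator level.
3. The first pulse is reversed, and the spectator atoms are counted site by site.

The return amplitude is $\sin^2\!\alpha\,e^{-iHt}+\cos^2\!\alpha\,e^{i\chi}$. For $\tan^2\alpha=e^{-t\,\mathrm{Im}E}$ and $\chi=\pi-t\,\mathrm{Re}E$, it becomes

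$$
B=\frac{e^{-iHt}-e^{-iEt}}{1+|e^{-iEt}|}.\tag{3}
$$

The pulse area thus selects $\mathrm{Im}\,E$, and the Ramsey phase selects $\mathrm{Re}\,E$. Throughout, we take $t\mathcal J\le\pi$. For the parameters of Fig. 2 of Ref. [6], $t=0.1$ ms satisfies this for all $|E|\le h\times1.5$ kHz.

During the evolution we also allow a perturbation

$$
V=\sum v_{mn}\psi_m^\dagger\psi_n+\sum v_{mnpq}\psi_m^\dagger\psi_n^\dagger\psi_p\psi_q ,
$$

where the indices run over sites and both levels, and each term has range at most $r$. Its strength $u$ bounds the sum of $|v|$ over all terms containing any given mode. The coefficients may be random, time dependent and non-Hermitian. This covers interactions, two-body loss and residual motion of the spectator atoms.

*Quantized signatures of NHSE.* Populations after a single-site quench can hide the winding. The lossy band $E(k)=2J\cos k-i\gamma(1+\sin2k)$ is a figure eight with $W=\pm1$ in its lobes. Yet $E(k+\pi)=-E(k)^*$, so the cloud stays mirror symmetric, and its center never moves.

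Instead, fill the spectator level of the block $\Lambda=\{-\ell\le x<\ell\}$ with $N=2\nu\ell$ fermions. The open chain may have any length, provided that it extends at least $\ell$ cells beyond each end of the block. Accept a run if all $N$ atoms return to the spectator level. No atom is lost in such a run, so the non-Hermitian evolution describes it exactly. Let $Q$ be the increase in the number of atoms at $x<0$.

**Theorem 1.** *Let $\xi=r/\ln(1+g/2\mathcal J)$. There are positive constants $C,\ell_0,u_0$, depending only on $\nu,r,\mathcal J,g,t,E$, with the following property. For $\ell\ge\ell_0$ and $u\le u_0$, a run is accepted with probability at least $e^{-C\ell}$, and*

$$
\mathrm{Prob}\big[\,Q\ne W(E)\ \big|\ \text{accepted}\,\big]\le Ce^{-\ell/2\xi}.\tag{4}
$$

Intuitively, $B$ is invertible and local, so the interior of the block remains filled. Only its ends can rearrange, and the index of $B$ fixes how many atoms pass from one end to the other.

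No averaging over disorder or over runs is involved, and the allowed interaction $u_0$ does not shrink with the atom number or the chain length. An error probability $\epsilon$ requires $\ell=O(\ln\epsilon^{-1})$, and hence a number of attempts polynomial in $1/\epsilon$. For $u=0$, exponentially accurate quantization also survives disorder that closes the point gap, provided that the states at $E$ are localized (Sec. VII).

Post-selection is unnecessary for an ideal condensate. An input profile $f$ produces the densities $n_i=|(Bf)_i|^2$. The returning atom number is a quadratic form in $f$, which can be calibrated by counting atoms for inputs on one or two sites. Send in its $N$ eigenvectors on $\Lambda$, one at a time, and record the fraction of returning atoms found at $x<0$. These fractions add up to $\nu\ell+W(E)+O(\ell e^{-\ell/2\xi})$.

For a periodic chain, $\nu$ wave packets suffice, and they reveal more. Weight the recorded densities by $e^{2\mu x}$. This implements the imaginary gauge transformation [16] $H\to H_\mu=e^{\mu x}He^{-\mu x}$ in the data analysis. Whenever $\mu$ appears, our assumptions on $g$ and $\mathcal J$ refer to $H_\mu$, whose winding number we call $W(E,\mu)$.

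Order the sites from left to right, with a fixed order inside each cell. For each site $j$ of cell $0$, consider inputs with $f_j=1$ that vanish before $j$ and for $x\ge\ell$. Choose the darkest one, meaning the one that minimizes $\sum_ie^{2\mu x_i}n_i$.

**Theorem 2.** *For a periodic chain containing the cells $-\ell\le x<2\ell$, the $\nu$ darkest packets satisfy, for some $\eta>0$,*

$$
\sum_{j=1}^{\nu}\left.\frac{\sum_ix_ie^{2\mu x_i}n_i}{\sum_ie^{2\mu x_i}n_i}\right|_{\text{packet }j}=-W(E,\mu)+O(e^{-\eta\ell}).\tag{5}
$$

At $\mu=0$, this is a quantized center-of-mass displacement, and each packet returns a fraction of its atoms that is bounded below independently of $\ell$. Unlike the Rudner-Levitov displacement [17], which counts a winding around dark states, it measures the winding of the spectrum.

As a function of $\mu$, Eq. (5) is a staircase. By the argument principle, its steps lie at $\mu=-\ln|\beta|$, where $\beta=e^{ik}$ runs over the roots of $\det[H(k)-E]=0$. The non-Bloch condition for the open-boundary continuum [2] is that the $W=0$ plateau shrinks to a point. Bulk atom counts thus give the open-boundary continuum and the skin depths.

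For the AB chain, define $w=E-\Delta+i\gamma$ and $J_\pm=J_p+J_sJ_re^{\pm i\phi}/w$. We exclude the at most three energies at which $w$, $J_+$ or $J_-$ vanishes. There are two roots, and

$$
\beta_1\beta_2=\frac{J_+}{J_-},\qquad |J_+|^2-|J_-|^2=\frac{4J_pJ_sJ_r\sin\phi\;\mathrm{Im}\,w}{|w|^2}.\tag{6}
$$

The staircase $W(E,\mu)$ takes the values $1,0,-1$, and its zero plateau is centered at $\mu_*=\frac12\ln|J_-/J_+|$. For $\mathrm{Im}\,E>-\gamma$, Eq. (6) allows only $W(E)=0$ or $-\mathrm{sgn}\sin\phi$. At $\phi=-\pi/2$, atoms are therefore transferred to the left, the direction of the flow observed in Ref. [6].

*Resolving topological edge states.* Bragg spectroscopy gives real parts of energies through lines of finite width [6,18]. The Ramsey sequence instead has an exact null, since $B$ annihilates any eigenstate at the complex energy $E$. Let the chain begin at $x=0$ and contain at least $2\ell$ cells. For an ideal condensate, define

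$$
d_\ell(E,\mu)=\min_{f\ \text{on}\ 0\le x<\ell}\ \frac{\sum_ie^{2\mu x_i}n_i}{\sum_ie^{2\mu x_i}|f_i|^2}.\tag{7}
$$

**Theorem 3.** *If the semi-infinite chain has an eigenstate $\psi$ at $E$ with $e^{\mu x}\psi$ normalizable, then $d_\ell$ vanishes exponentially in $\ell$. Otherwise $d_\ell$ stays above a positive constant for large $\ell$. The first case always holds when $W(E,\mu)>0$.*

Without weighting, the whole region $W(E)>0$ is dark. This is the skin background. It is removed by choosing $\mu$ on the zero plateau found from Eq. (5). For the AB chain at $\mu=\mu_*$, and for $E$ outside the open-boundary continuum, a null occurs if and only if

$$
E(E-\Delta+i\gamma)=J_s^2\quad\text{and}\quad J_t^2>\prod_\pm\Big|J_p+\frac{J_r}{J_s}Ee^{\pm i\phi}\Big|.\tag{8}
$$

The non-Bloch topology of this chain was analyzed in Refs. [6,18]. Equation (8) makes its transition the onset of an isolated null. For the parameters of Fig. 4 of Ref. [6], the less damped solution is $E\approx h\times(0.43-0.15i)$ kHz. It appears at $J_t/J_p\approx1.05$, close to the value of about $1.04$ quoted there.

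*Discussion.* We have shown that the invariant behind the NHSE is a countable number of atoms, and that the count survives disorder and weak interactions without any assumption on the many-body spectrum.

Our constants are not optimized, so the bounds do not certify the five-cell chain of Ref. [6]. The post-selection cost will limit fermionic experiments to small blocks, whereas the condensate protocols need shaped input profiles. Skin effects with $W\equiv0$, such as symmetry-protected and certain multiband ones [4,19], give no signal in $Q$. Whether the count remains quantized for strong interactions, and whether it can then jump to values absent from the band structure, remain open questions.

## Supplemental Material

Constants $C,\eta,\sigma>0$ may change from line to line, but never depend on $\ell$ or on the chain length. Let $\|K\|_\eta$ be the supremum of the row and column sums of $|K_{ij}|e^{\eta|x_i-x_j|}$. For $\eta\ge0$, this norm is submultiplicative and dominates the operator norm $\|K\|$. For a real function $h(x)$, write $K_h=e^hKe^{-h}$.

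### I. Locality and index

We first recall the Combes-Thomas estimate [20].

**Lemma 1.** *Let $K$ act on any set of sites, with $\|K\|_\eta\le C_0$ and $\|K^{-1}\|\le1/\sigma$. Then $\|K^{-1}\|_{\eta'}\le C$ for $\eta'=\eta\sigma/4C_0$.*

*Proof.* If $h$ has slope at most $2\eta'$, convexity gives $|e^{h_i-h_j}-1|\le(2\eta'/\eta)e^{\eta|x_i-x_j|}$. Hence $\|K_h-K\|\le\sigma/2$ and $\|K_h^{-1}\|\le2/\sigma$. Taking $h$ of maximal slope between two given sites yields $|K^{-1}_{ij}|\le(2/\sigma)e^{-2\eta'|x_i-x_j|}$. ∎

For such a $K$ on the infinite chain, $[P,K]$ is trace class. Put $\bar P=1-P$. The operator $\bar PK^{-1}\bar P$ inverts $\bar PK\bar P$ up to trace-class terms, so the trace formula for the Fredholm index gives

$$
\mathrm{ind}\,\bar PK\bar P=\mathrm{Tr}\,K^{-1}(PK\bar P-\bar PKP)=\mathrm{Tr}\,K^{-1}[P,K].\tag{S1}
$$

This integer is additive under products and invariant under homotopy. It is also independent of the position of the cut, since moving the cut changes $P$ by a finite-rank operator.

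Now let $h$ be bounded, with slope at most $1/\xi$. Then $\|A_h-A\|_0\le(e^{r/\xi}-1)\mathcal J=g/2$. Since $g\le\mathcal J$, we have $\|A_h^{-1}\|\le2/g$ and $t\|A_h\|\le3\pi/2$. Write

$$
B_h=\kappa F(A_h)A_h,\qquad F(z)=\frac{1-e^{-izt}}{izt},\qquad\kappa=\frac{-it\,e^{-iEt}}{1+|e^{-iEt}|}.\tag{S2}
$$

The Taylor series of $1/F$ converges for $|z|<2\pi/t$, so $\|F(A_h)^{-1}\|\le C$. Together with Lemma 1, this gives, uniformly in $h$,

$$
\|B_h^{-1}\|\le1/\sigma,\qquad\|B_h\|_\eta+\|B_h^{-1}\|_\eta\le C.\tag{S3}
$$

The path $F(sA)$, $0\le s\le1$, consists of invertible operators and starts at the identity. Hence $B$ has the same index $W$ as $A$.

Let $\theta(x)$ decrease from $1$ to $0$ within a finite interval. It is a convex combination of step functions and commutes with $h$. Therefore

$$
\mathrm{Tr}\,B_h^{-1}[\theta,B_h]=\mathrm{Tr}\,B^{-1}[\theta,B]=W.\tag{S4}
$$

Let $B^{\rm o}$ denote Eq. (3) for the open chain, and let $P_\Lambda$ project onto the block. Powers $A_h^n$ acting on the block do not feel the boundary when $nr\le\ell$. Thus

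$$
\|(B^{\rm o}_h-B_h)P_\Lambda\|_\eta\le2\sum_{n>\ell/r}\frac{(t\|A_h\|_\eta)^n}{n!}\le Ce^{-\ell}.\tag{S5}
$$

### II. The noninteracting determinant

Define $Z_0[h]=\det(P_\Lambda B_h^{{\rm o}\dagger}B_h^{\rm o}P_\Lambda)$, with the determinant taken on $\Lambda$. For $u=0$, the acceptance probability is $Z_0[0]$.

**Lemma 2.** *Let $\theta$ decrease from $1$ to $0$ within $|x|\le\ell/2$, with slope at most $2/\ell$. For large $\ell$ and $|\lambda|\le\ell/2\xi$,*

$$
\big|\ln Z_0[\lambda\theta]-\ln Z_0[0]-2\lambda W\big|\le C.\tag{S6}
$$

*Proof.* Put $h=\lambda\theta$. All $N$ singular values of $B_hP_\Lambda$ are at least $\sigma$. By Eq. (S5), replacing $B_h^{\rm o}$ by $B_h$ changes $\ln Z_0$ by $O(\ell e^{-\ell})$. Call the resulting logarithm $\Phi(\lambda)$.

Let $L=(P_\Lambda B_h^\dagger B_hP_\Lambda)^{-1}P_\Lambda B_h^\dagger$, so that $\|L\|\le1/\sigma$ and $LB_hP_\Lambda=P_\Lambda$. Since $\partial_\lambda B_h=[\theta,B_h]$,

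$$
\Phi'(\lambda)=2\,\mathrm{Re}\,\mathrm{Tr}\,L[\theta,B_h].
$$

We also have $L-B_h^{-1}=(LB_h-1)(1-P_\Lambda)B_h^{-1}$. Using Eq. (S4), and bounding the trace norm by the sum of the absolute entries, we find

$$
|\Phi'(\lambda)-2W|\le C\sum_{i\notin\Lambda}\sum_{j,k}|(B_h^{-1})_{ij}|\,|\theta_j-\theta_k|\,|(B_h)_{jk}|.
$$

A term is nonzero only if the segment from $x_j$ to $x_k$ meets $[-\ell/2,\ell/2]$. In that case, $|x_i-x_j|+|x_j-x_k|\ge|x_i|-\ell/2$. By Eq. (S3), the sum is at most $Ce^{-\eta\ell/2}$. Integrating over $\lambda$ proves the lemma. ∎

### III. Interactions

Let $\Omega$ be the initial Fock state, and let $Z[h]$ be the squared norm of the accepted final state when $H,V$ are replaced by $H_h,V_h$. Here $V_h$ is $V$ conjugated by $e^{\sum_mh_m\psi_m^\dagger\psi_m}$. Its strength is at most $e^{2r/\xi}u$.

**Lemma 3.** *For large $\ell$, small $u$, and $h$ of slope at most $1/\xi$, we have $Z[h]>0$ and $|\ln(Z[h]/Z_0[h])|\le Cu\ell$.*

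*Proof.* We first remove the Gaussian part of the evolution, and then expand the remainder.

Write $\hat S$ for the second quantization of a one-particle operator $S$. Conjugating $V_h$ by $\hat S$ preserves its normal-ordered form. It increases the strength by at most a factor $4(\|S\|_0\|S^{-1}\|_0)^2$, although the range may become infinite.

Let $T_s$ be the one-particle propagator through the first pulse and up to time $s$, and let $T$ be that of the full sequence. These operators and their inverses have $\|\cdot\|_0\le C$. The many-body propagator is $\hat T\mathcal U$, where $\mathcal U$ is the time-ordered exponential of $-i\hat T_s^{-1}V_h\hat T_s$.

The projection onto accepted runs is not invertible, so we add a fictitious empty level on each site. Let $D$ swap it with the lattice level and leave the spectator level fixed. Between states in which the new level is empty, $\hat D$ has the same matrix elements as the projection. Hence

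$$
Z[h]=\langle\Omega|\mathcal U^\dagger\hat M\mathcal U|\Omega\rangle,\qquad M=T^\dagger DT .
$$

Let $p$ project onto the initially occupied modes, and let $q=1-p$. Then $pMp=P_\Lambda B_h^{{\rm o}\dagger}B_h^{\rm o}P_\Lambda\ge\sigma^2/4$ on the range of $p$. Lemma 1 gives $\|(pMp)^{-1}\|_0\le C$. Factor $M=M_1M_2$, with

$$
M_1^{\pm1}=1\pm qMp\,(pMp)^{-1},\qquad M_2=M_1^{-1}M .
$$

Both factors and their inverses have $\|\cdot\|_0\le C$. Moreover, $M_1^\dagger p=p$ and $M_2p=pMp$. It follows that $\langle\Omega|\hat M_1=\langle\Omega|$ and $\hat M_2|\Omega\rangle=Z_0[h]|\Omega\rangle$. Therefore

$$
\frac{Z[h]}{Z_0[h]}=\langle\Omega|(\hat M_1^{-1}\mathcal U^\dagger\hat M_1)(\hat M_2\,\mathcal U\hat M_2^{-1})|\Omega\rangle.\tag{S7}
$$

The operator in Eq. (S7) is one ordered exponential over an interval of length $2t$. Its generator is a sum of even, normal-ordered monomials, each supported on a set $X$ of at most four modes. Let $k_X$ be the time integral of the absolute coefficients with support $X$. The bounds above give $\sum_{X\ni m}k_X\le\varepsilon$ for every mode $m$, with $\varepsilon=Cut$.

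Expand Eq. (S7) in its Dyson series, and group the monomials into connected components according to the overlap of their supports. Even operators with disjoint supports commute, and their expectations in $\Omega$ factorize. Thus

$$
\frac{Z[h]}{Z_0[h]}=\sum_{\{Y\}\ \text{disjoint}}\ \prod_Yz(Y),\qquad|z(Y)|\le\sum_{n\ge1}\frac1{n!}\sum_{\substack{X_1,\dots,X_n\ \text{connected}\\ \bigcup X_i=Y}}\ \prod_ik_{X_i}.
$$

Set $\rho=e\varepsilon$, and take $u$ small enough that $\rho\le1/8$. Every connected family has a spanning tree, and $|Y|\le4n$. Rooting the tree at a set containing $m$ gives

$$
\sum_{Y\ni m}|z(Y)|e^{\rho|Y|}\le\sum_{X\ni m}e^{4\rho}k_X\,\tau(X).
$$

Here the rooted-tree sum $\tau$ is the increasing limit of the recursion

$$
\tau_0=1,\qquad\tau_{d+1}(X)=\exp\sum_{X'\cap X\ne\emptyset}e^{4\rho}k_{X'}\tau_d(X').
$$

If $\tau_d\le e^{4\rho}$, the exponent is at most $4\varepsilon e^{8\rho}\le4\rho$. By induction $\tau\le e^{4\rho}$, and so

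$$
\sum_{Y\ni m}|z(Y)|e^{\rho|Y|}\le\varepsilon e^{8\rho}\le\rho.\tag{S8}
$$

The Kotecký-Preiss theorem [21] states that, under condition (S8), the sum over disjoint sets is nonzero and its logarithm is an absolutely convergent sum over clusters. It also states that the clusters containing a given mode have total absolute weight at most $\rho$.

Finally, $z(Y)=0$ unless $Y$ contains an initially occupied mode, since otherwise the rightmost monomial annihilates $\Omega$. Every contributing cluster therefore contains one of the $N$ occupied modes. The logarithm is bounded by $\rho N\le Cu\ell$, whatever the length of the chain. ∎

### IV. Proof of Theorem 1

The acceptance probability is $Z[0]\ge(\sigma/2)^{2N}e^{-Cu\ell}\ge e^{-C\ell}$.

In an accepted run, let $\delta n_j$ be the change of occupation of site $j$, and put $Q_\theta=\sum_j\theta(x_j)\delta n_j$. The operator $e^{\sum_m h_m\psi_m^\dagger\psi_m}$ commutes with the pulses and with the projection. Moving it through the evolution gives the exact identity

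$$
\langle e^{2\lambda Q_\theta}\rangle_{\rm accepted}=Z[\lambda\theta]/Z[0].
$$

For $\theta$ and $\lambda$ as in Lemma 2, Lemmas 2 and 3 then imply

$$
\langle e^{2\lambda(Q_\theta-W)}\rangle_{\rm accepted}\le Ce^{Cu\ell}.\tag{S9}
$$

Let $\theta_+$ fall linearly from $1$ to $0$ on $[-\ell/2,0]$, and let $\theta_-$ do so on $[0,\ell/2]$. Then $\theta_+\le1_{x<0}\le\theta_-$, and the three functions agree outside $\Lambda$. Inside $\Lambda$, the Pauli principle gives $\delta n_j\le0$. In every accepted run, therefore,

$$
Q_{\theta_-}\le Q\le Q_{\theta_+}.
$$

Apply Markov's inequality to Eq. (S9), using $\theta_\pm$ with $\lambda=\pm\ell/2\xi$. Each of the events $Q\ge W+1$ and $Q\le W-1$ has probability at most $Ce^{-\ell/\xi+Cu\ell}$. Both $Q$ and $W$ are integers, so choosing $u_0$ with $Cu_0\le1/2\xi$ proves Eq. (4). ∎

For the condensate statement following Theorem 1, let $f_1,\dots,f_N$ be orthonormal eigenvectors of $P_\Lambda B^{{\rm o}\dagger}B^{\rm o}P_\Lambda$. The outputs $B^{\rm o}f_m$ are orthogonal, and at $u=0$ they span the accepted Slater determinant. Thus

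$$
\sum_m\frac{\|PB^{\rm o}f_m\|^2}{\|B^{\rm o}f_m\|^2}=\nu\ell+\langle Q\rangle .
$$

Equation (4) and $|Q|\le N$ give the stated error.

### V. Proof of Theorem 2

Substituting $f\to e^{\mu x}f$ and $H\to H_\mu$ reduces the claim to $\mu=0$. We use the triangular factorization familiar from linear prediction theory [22].

First take the infinite chain and $\ell=\infty$. Put $K=B^\dagger B\ge\sigma^2$, and let $K_S$ be its restriction to the set $S$ of sites $i\ge j$. The darkest packet $f_j$ is proportional to $y=K_S^{-1}e_j$, which decays exponentially by Lemma 1.

Since $Kf_j$ vanishes on all sites $i>j$, the outputs $Bf_j$ for different sites are orthogonal. Let $R$ have the columns $f_j/\|Bf_j\|$. Then $R$ is periodic and lower triangular, and $\Theta(k)=B(k)R(k)$ is unitary.

The inverse $R^{-1}=R^\dagger K$ is lower triangular as well. Both $R(k)$ and its inverse are therefore absolutely convergent power series in $e^{-ik}$. Hence $\det R$ extends to the unit disk without zeros and has no winding, so $\det\Theta$ has winding number $W$. The sum of the centers of mass is

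$$
\sum_dd\,\mathrm{tr}\,\Theta_{d0}^\dagger\Theta_{d0}=\oint\frac{dk}{2\pi}\,\mathrm{tr}\,\Theta^\dagger i\partial_k\Theta=-W .
$$

For finite $\ell$, let $S'=S\cap\{x<\ell\}$ and $y'=K_{S'}^{-1}e_j$. Then

$$
y'-P_{S'}y=K_{S'}^{-1}P_{S'}K(1-P_{S'})y .
$$

By Lemma 1, $\sum_ie^{\eta|x_i|}|y_i'-y_i|\le Ce^{-\eta\ell}$ for small enough $\eta$. The estimate (S5) adds an error $O(e^{-\ell})$ for the open chain, in the same weighted norm. The output norms are bounded below, so each center of mass changes by $O(e^{-\eta\ell})$. ∎

### VI. Edge states and the AB chain

*Proof of Theorem 3.* Again we may take $\mu=0$. The half-line operator $A_+=\bar PA\bar P$ is Fredholm with index $W$, by Eq. (S1). Its Ramsey amplitude is $\kappa F(A_+)A_+$, where $F(A_+)$ has a bounded inverse. The far boundary changes the action of this amplitude on the first $\ell$ cells by $O(e^{-\ell})$, as in Eq. (S5).

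If $A_+$ has no kernel, it is bounded below because its range is closed. Then $d_\ell$ is bounded below too.

If $A_+\psi=0$, extend $\psi$ by zero to $x<0$. The vector $A\psi$ has finite support, so $\psi=A^{-1}(A\psi)$ decays exponentially by Lemma 1. Its truncation to $\ell$ cells is a trial state that gives $d_\ell\le Ce^{-\eta\ell}$.

A positive index forces a kernel, which proves the last claim. ∎

For the AB chain, eliminate $c_n=(J_se^{i\phi}a_n+J_rb_n)/w$. With $\epsilon_a=E-J_s^2/w$ and $\epsilon_b=E-J_r^2/w$, the eigenvalue equation becomes

$$
\epsilon_aa_n=J_-b_n+J_tb_{n-1},\qquad\epsilon_bb_n=J_+a_n+J_ta_{n+1}.
$$

It follows that

$$
\det[E-H(k)]=w\big[\epsilon_a\epsilon_b-(J_++J_t\beta)(J_-+J_t/\beta)\big].
$$

The product of the roots is $J_+/J_-$, and expanding $|wJ_\pm|^2$ gives the rest of Eq. (6). The pole at $\beta=0$ is simple, so $W(E,\mu)$ equals the number of roots in $|\beta|<e^{-\mu}$ minus one.

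The transfer matrix $(a_n,b_{n-1})\mapsto(a_{n+1},b_n)$ has eigenvalues $\beta_1,\beta_2$. Outside the continuum, we may label them so that $|\beta_1|<e^{-\mu_*}<|\beta_2|$. A solution that is normalizable with the weight $e^{\mu_*x}$ exists exactly when the boundary vector $(a_0,b_{-1})=(1,0)$ is the eigenvector belonging to $\beta_1$.

This vector is an eigenvector if and only if $\epsilon_a=0$. Its eigenvalue is then $-J_+/J_t$, and the other eigenvalue is $-J_t/J_-$. The first is smaller in modulus exactly when $|J_+J_-|<J_t^2$. Substituting $1/w=E/J_s^2$ gives Eq. (8).

### VII. Disorder that closes the point gap

Let $u=0$. Instead of a point gap, assume that $A$ has an inverse matrix satisfying the localization bound

$$
|A^{-1}_{ij}|\le C(1+|x_j|)^{C}e^{-\eta|x_i-x_j|}.\tag{S10}
$$

Choose $\xi$ so that $1/\xi\le\eta/2$ and $e^{r/\xi}\le3/2$. Then $F(A_h)$ still has a bounded, exponentially local inverse, and $B_h^{-1}$ obeys a bound of the form (S10) with a smaller exponent.

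The entries of $[\theta,B_h]$ and $[\theta,F(A_h)]$ decay exponentially away from the ramp in both indices. All traces used above therefore converge absolutely and may be permuted cyclically. This gives Eq. (S4), with $W=\mathrm{Tr}\,A^{-1}[P,A]$.

The matrix $P_\Lambda B_h^{-1}$ is a left inverse of $B_hP_\Lambda$, with norm at most $C\ell^C$. Each error term in Lemma 2 thus gains only a power of $\ell$ against an exponentially small factor. Equation (S6) continues to hold, with $\mathrm{Re}\,W$ in place of $W$.

The two tail bounds of Sec. IV now force $\mathrm{Re}\,W$ to be an integer, since otherwise every integer value of $Q$ would be excluded as $\ell\to\infty$. They also show that $Q$ equals this integer except with probability $Ce^{-\ell/\xi}$. The acceptance probability in this regime is at least $e^{-C\ell\ln\ell}$.
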